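\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bE}{\mathbf E}
\newcommand{\bB}{\mathbf B}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bF}{\mathbf F}
\newcommand{\br}{\mathbf r}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bV}{\mathbf V}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}

\title[Multi-fluid plasmas with large data]{Large time behavior of global solutions to the planar multi-fluid Navier--Stokes--Poisson and Navier--Stokes--Maxwell equations with large initial data}
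\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study planar motions of a plasma made of any number of viscous, heat-conducting charged fluids with constant transport coefficients, with or without collisions between the species. For electrostatic coupling, we prove that every $H^1$ initial state with positive densities and temperatures gives rise to a global strong solution. Its densities and temperatures stay between two positive constants, and it converges uniformly to the equilibrium. No smallness is required of the data, the charges or the adiabatic exponents. We obtain the same conclusions for the full Maxwell coupling, together with local decay of the radiation field, in two cases: when each pressure contains a cold part, however small, and for ideal gases when the speed of light exceeds a threshold fixed by the data. The starting point is the averaged representation of the specific volume that Zhang and Zhao found for a single fluid. We replace their flat averaging window by an inverse-square weight, for which the thermal pressure dominates every locally square integrable force.
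\end{abstract}

\maketitle

\section{Introduction}

\subsection{The models}
In the multi-fluid description of a plasma, the electrons and each kind of ion form separate fluids, which interact through the electromagnetic field and through collisions. Suppose that there are $N\geq1$ species and that all quantities depend only on $(t,x)\in\bbR_+\times\bbR$. Species $i$ has density $\rho_i$, velocity $\bu_i=(u_i,\bw_i)\in\bbR\times\bbR^2$ and temperature $\theta_i$. With $D_i=\partial_t+u_i\partial_x$ and $\be_1=(1,0,0)$, the Navier--Stokes--Maxwell equations read
\begin{equation}\label{nsm}
\begin{cases}
\partial_t\rho_i+(\rho_iu_i)_x=0,\\
\rho_iD_i\bu_i+p_{i,x}\be_1=(\nu_iu_i,\mu_i\bw_i)_{xx}+\rho_i\bF_i,\\
c_{v,i}\rho_iD_i\theta_i+R_i\rho_i\theta_iu_{i,x}=\kappa_i\theta_{i,xx}+\nu_iu_{i,x}^2+\mu_i|\bw_{i,x}|^2+\rho_ih_i,\\
\bE_t-\fc\,\be_1\times\bB_x=-\bJ,\qquad \bB_t+\fc\,\be_1\times\bE_x=0,\qquad \bJ=\sum_iq_i\rho_i\bu_i,\\
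E_{1,x}=\sum_iq_i(\rho_i-\bar\rho_i),\qquad B_1=0.
\end{cases}
\end{equation}
The viscosities $\nu_i,\mu_i$, the conductivities $\kappa_i$, the gas constants $R_i$, the specific heats $c_{v,i}$, the far-field densities $\bar\rho_i$ and the speed of light $\fc$ are positive constants. The charge-to-mass ratios $q_i$ are arbitrary real numbers; if $\sum_iq_i\bar\rho_i\neq0$, the last line includes a neutralizing background. The force $\bF_i$, the friction $\br_i$ and the collisional heating $h_i$ are
\begin{equation}\label{force}
\begin{gathered}
\bF_i=q_i\big(\bE+\bu_i\times(\bb+\fc^{-1}\bB)\big)+\br_i,\qquad
\br_i=\sum_j\lambda_{ij}\rho_j(\bu_j-\bu_i),\\
h_i=\sum_j\rho_j\Big(\frac{\lambda_{ij}}2|\bu_j-\bu_i|^2+\tau_{ij}(\theta_j-\theta_i)\Big).
\end{gathered}
\end{equation}
Here $\fc\bb\in\bbR^3$ is a constant ambient magnetic field, and the constants $\lambda_{ij}=\lambda_{ji}\geq0$, $\tau_{ij}=\tau_{ji}\geq0$ may vanish. The pressures are
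\begin{equation}\label{pressure}
p_i=R_i\rho_i\theta_i+a_i\rho_i^{\gamma_i},\qquad a_i\geq0,\quad\gamma_i>1 .
\end{equation}
The case $a_i=0$ is the ideal polytropic gas with adiabatic exponent $1+R_i/c_{v,i}$. The second term is a cold pressure, such as the degeneracy pressure of fermions.

We call the problem \emph{electrostatic} if $\bb=0$ and $\bw_i$, $E_2$, $E_3$, $\bB$ vanish initially. They then vanish for all time, and \eqref{nsm} becomes the non-isentropic multi-fluid Navier--Stokes--Poisson (NSP) system, with force $q_iE_1$ on species $i$ in addition to friction. The usual bipolar NSP system corresponds to $N=2$, $q_1q_2<0$ and $a_i=\lambda_{ij}=\tau_{ij}=0$.

\subsection{The main results}
We prescribe data $(\rho_{i0},\bu_{i0},\theta_{i0},\bE_0,\bB_0)$ that satisfy the constraints $\eqref{nsm}_5$, with $\rho_{i0},\theta_{i0}>0$ and
\begin{equation}\label{data}
\sum_i\Big(\|(\rho_{i0}-\bar\rho_i,\bu_{i0},\theta_{i0}-1)\|_{H^1}+\|(\rho_{i0}^{-1},\theta_{i0}^{-1})\|_{L^\infty}\Big)+\|(\bE_0,\bB_0)\|_{L^2}\leq M_0 .
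\end{equation}
The number $M_0$ is arbitrary. A \emph{strong solution} on $[0,T]$ is a solution with $\inf\rho_i>0$, $\inf\theta_i>0$ and
\begin{gather*}
(\rho_i-\bar\rho_i,\bu_i,\theta_i-1)\in C([0,T];H^1),\qquad(\bE,\bB)\in C([0,T];L^2),\\
(\bu_i,\theta_i-1)\in L^2(0,T;H^2)\cap H^1(0,T;L^2).
\end{gather*}
The first theorem treats the electrostatic problem, for all values of the coefficients.

\begin{theorem}\label{thm1}
Under \eqref{data}, the electrostatic problem has a unique global strong solution. There is a constant $C$, depending only on $M_0$ and the coefficients, such that for all $i$, $t\geq0$ and $x\in\bbR$,
\begin{gather}
C^{-1}\leq\rho_i\leq C,\qquad C^{-1}\leq\theta_i\leq C,\qquad
\|(\rho_i-\bar\rho_i,\bu_i,\theta_i-1)\|_{H^1}+\|(\bE,\bB)\|_{L^2}\leq C,\label{bounds}\\
\int_0^\infty\Big(\|(\rho_{i,x},E_{1,x})\|_{L^2}^2+\|(u_{i,x},\theta_{i,x})\|_{H^1}^2\Big)dt\leq C.\label{dissip}
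\end{gather}
Moreover, for every $r\in(2,\infty]$,
\begin{equation}\label{decay}
\lim_{t\to\infty}\Big(\|(\rho_i-\bar\rho_i,\bu_i,\theta_i-1,E_1)\|_{L^r}+\|(\rho_{i,x},\bu_{i,x},\theta_{i,x},E_{1,x})\|_{L^2}\Big)=0 .
\end{equation}
\end{theorem}

The second theorem treats the full electromagnetic coupling.

\begin{theorem}\label{thm2}
Assume \eqref{data} and one of the following conditions:
\begin{itemize}
\item[(a)] $a_i>0$ for every $i$;
\item[(b)] $\fc\geq\fc_0$, where $\fc_0$ is a constant determined by $M_0$ and the coefficients other than $\fc$.
\end{itemize}
Then \eqref{nsm} has a unique global strong solution, and \eqref{bounds} and \eqref{decay} hold. If at least one $q_i$ is nonzero, then also
\begin{equation}\label{fielddecay}
\lim_{t\to\infty}\ \sup_{x\in\bbR}\int_x^{x+1}\big(|\bE|^2+|\bB|^2\big)(t,y)\,dy=0 .
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{thm1} and case (a) of Theorem \ref{thm2} involve no smallness assumption and no relation among the coefficients of different species. For $N=1$ and $a_1=0$, Theorem \ref{thm1} is the case $\chi=0$ of \cite[Theorem 1.1]{ZZ}. To our knowledge, the results for $N\geq2$ and for the Maxwell coupling are new.
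\end{remark}

\begin{remark}
The transverse field is only assumed to lie in $L^2$, and Maxwell's equations do not smooth it, so \eqref{fielddecay} cannot be replaced by uniform convergence. The proof gives a little more: for each $\varepsilon>0$, the field energy at frequencies $|k|\geq\varepsilon$ tends to zero.
\end{remark}

\begin{remark}
One case is not settled here, namely ideal gases with Maxwell coupling and $\fc<\fc_0$. Conditions (a) and (b) are used only to bound the densities from above. The conclusions of Theorem \ref{thm2} hold for every solution whose densities remain bounded, with $C$ depending also on that bound.
\end{remark}

\subsection{Former results and the main ideas}
For a neutral ideal gas in one dimension, the large-data theory goes back to Kanel$'$ \cite{Ka} and Kazhikhov--Shelukhin \cite{KS}. On the whole line, Jiang \cite{J1,J2} bounded the density uniformly in time. Li--Liang \cite{LL} then bounded the temperature and proved convergence to equilibrium.

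For one charged heat-conducting fluid, Tan--Yang--Zhao--Zou \cite{TYZZ} obtained large-time behavior when the adiabatic exponent is close to $1$. Zhang--Zhao \cite{ZZ} recently removed this restriction for constant transport coefficients. They treat the two standard one-fluid reductions, in which the other species is either immobile or given by the Boltzmann relation. Large solutions of the two-dimensional NSP system with general bulk viscosity are studied in \cite{HP,WZ}.

Much less is known when several charged fluids move. The bipolar NSP system has been studied for small perturbations of constant states and of rarefaction waves; see for instance \cite{LYZ,DLYZ}. The two-fluid results for large perturbations surveyed in \cite[Section 1]{ZZ} concern rarefaction waves, and they require the flow to be isentropic or the adiabatic exponent to be close to $1$. For compressible fluids coupled to Maxwell's equations through the convective current $\bJ$, the large-time results that we know are perturbative; see \cite{D,FPW}, and \cite{GIP} for the inviscid two-fluid system.

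\medskip
The proofs rest on the following ideas.
\begin{enumerate}
\item The main step is to keep each fluid away from vacuum. In mass coordinates $\xi$, Zhang and Zhao \cite{ZZ} take an antiderivative of the momentum equation and average it over a window of adjustable length $l$. The growth rate of the specific volume is then a force term minus the mean pressure over the window. Outside a set of times of finite measure, the mean pressure is at least of order $l$. For one fluid, Poisson's equation bounds the $\xi$-derivative of the force from above, so the force term is at most $Cl^2$ and the pressure wins.

In \eqref{nsm} that derivative contains $q_iq_j\rho_j/\rho_i$, which has the wrong sign when two species carry like charges, and the magnetic force has no derivative at all. A bounded force contributes $O(l)$, the same order as the pressure. We keep the averaged identity of \cite{ZZ} and its splitting into good and bad times, but average against a weight proportional to $(z+\delta)^{-2}$. The force term is then smaller than the mean pressure by a factor $1/\ln(1/\delta)$, for any force bounded locally in $L^2$ (Lemma \ref{lem-weight}). No field equation is needed for this.

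\item For the upper bound on the densities we use a local form of the volume-weighted mean stress of \cite{KS}. The friction is not controlled pointwise, but an averaged antiderivative turns it into a time derivative. We conclude either on time intervals of fixed length, as in \cite{ZZ}, or by an ODE comparison of the kind used by Zlotnik \cite{Z}.

\item The temperature estimates of \cite{LL,ZZ} use integrals over all time, which are not available for the Lorentz force. We restart the estimates on each unit time interval, and use the exponential damping of Kanel$'$'s effective velocity.

\item There is no Ohm's law in \eqref{nsm}, so the radiation field is damped only through the fluids. We recover this damping with cross terms of Shizuta--Kawashima type \cite{SK} (compare \cite{D}), after showing that $\bJ_x\in L^2(\bbR_+\times\bbR)$.
\end{enumerate}

\subsection{Outline of the paper and notations}
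Section 2 derives the a priori estimates for the full system and proves Theorem \ref{thm1}. Section 3 proves Theorem \ref{thm2}. The appendix contains a Gronwall lemma and the local existence proof.

\textit{Notations.} We write $\|\cdot\|$, $\|\cdot\|_k$ and $\|\cdot\|_\infty$ for the norms of $L^2$, $H^k$ and $L^\infty$ in the variable $x$. The letter $C$ denotes positive constants that depend on $M_0$ and the coefficients, but never on $T$. For $g\geq0$ on $[0,T]$, we set
$[g]=\sup_{t\geq0}\int_{[t,t+1]\cap[0,T]}g(s)\,ds$.

\section{The proof of Theorem \ref{thm1}}
Until the last paragraph of this section we work with the full system \eqref{nsm}, so that the estimates can be used again in Section 3. The following lemma is proved in the appendix.

\begin{lemma}\label{lem-local}
Under \eqref{data}, there is a unique strong solution on an interval $[0,T]$, where $T>0$ depends only on $M_0$ and the coefficients. Electrostatic data give an electrostatic solution.
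\end{lemma}

\subsection{The a priori estimates}
Fix a strong solution on $[0,T]$. Up to and including Lemma \ref{lem-upper}, the constants do not depend on $\fc$. Let $\phi(z)=z-\ln z-1$ and
\begin{align*}
\eta_i&=\rho_i\Big(\frac{|\bu_i|^2}2+R_i\phi\Big(\frac{\bar\rho_i}{\rho_i}\Big)+c_{v,i}\phi(\theta_i)\Big)
+\frac{a_i}{\gamma_i-1}\Big(\rho_i^{\gamma_i}-\bar\rho_i^{\gamma_i}-\gamma_i\bar\rho_i^{\gamma_i-1}(\rho_i-\bar\rho_i)\Big),\\
\cD(t)&=\sum_i\int\Big(\frac{\nu_iu_{i,x}^2+\mu_i|\bw_{i,x}|^2}{\theta_i}+\frac{\kappa_i\theta_{i,x}^2}{\theta_i^2}\Big)dx
+\sum_{i,j}\int\frac{\rho_i\rho_j}2\Big(\frac{\lambda_{ij}|\bu_i-\bu_j|^2}{\theta_i}+\frac{\tau_{ij}(\theta_i-\theta_j)^2}{\theta_i\theta_j}\Big)dx .
\end{align*}
Multiply $\eqref{nsm}_2$ by $\bu_i$, $\eqref{nsm}_3$ by $1-\theta_i^{-1}$ and $\eqref{nsm}_4$ by $(\bE,\bB)$, and add. The work $\int\bJ\cdot\bE$ cancels, and the symmetry of $\lambda_{ij}$ and $\tau_{ij}$ gives
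\[
\frac d{dt}\int\Big(\sum_i\eta_i+\frac{|\bE|^2+|\bB|^2}2\Big)dx+\cD=0 .
\]
Therefore
\begin{equation}\label{energy}
\sup_{[0,T]}\int\Big(\sum_i\eta_i+|\bE|^2+|\bB|^2\Big)dx+\int_0^T\cD\,dt\leq C .
\end{equation}

For the rest of this subsection we fix a species $i$ and drop its index. Let $X(t,\xi)$ be its particle paths labeled by mass, so that $X_t=u$ and $X_\xi=v:=1/\rho$. A function of $(t,x)$ is also regarded as a function of $(t,\xi)$ through $x=X(t,\xi)$. In the variables $(t,\xi)$,
\begin{equation}\label{lag}
v_t=u_\xi,\qquad u_t=\sigma_\xi+f,\qquad\text{where}\quad\sigma=\nu(\ln v)_t-p,\quad f=\bF\cdot\be_1 .
\end{equation}

\begin{lemma}\label{lem-basic}
For every $x$, every $\xi$-interval $I$ of length one and every $t\in[0,T]$,
\begin{gather}
C^{-1}\leq\int_Iv\,d\xi\leq C,\qquad\int_I\big(|\ln v|+\theta+|\ln\theta|+pv+|\bu|^2\big)d\xi\leq C,\label{loc1}\\
\int_x^{x+1}\rho(1+|\bu|)\,dy\leq C,\qquad\|E_1\|_\infty\leq C,\label{loc2}\\
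\|\ln\theta\|_\infty\leq C(1+\cD^{1/2}),\qquad\|\theta\|_\infty\leq C(1+\|v\|_\infty\cD),\qquad
\|\bu\|_\infty^2\leq C(1+\|\theta\|_\infty\cD).\label{loc3}
\end{gather}
\end{lemma}

\begin{proof}
We have $d\xi=\rho\,dx$, $z+|\ln z|\leq C(1+\phi(z))$ and $\rho+a\rho^\gamma\leq C(1+\eta)$. Hence \eqref{energy} gives the upper bounds in \eqref{loc1} and the first bound in \eqref{loc2}. Jensen's inequality gives $\int_Iv\geq\exp\int_I\ln v\geq C^{-1}$. By $\eqref{nsm}_5$, both $E_1$ and $E_{1,x}$ are bounded in $L^1(x,x+1)$, so $E_1$ is bounded.

The interval $X(t,I)$ has length at most $C$. By the Cauchy--Schwarz inequality, the oscillations of $\ln\theta$, $\sqrt\theta$ and $\bu$ on it are at most $C\cD^{1/2}$, $C(\cD\int_I\theta v\,d\xi)^{1/2}$ and $C(\|\theta\|_\infty\cD)^{1/2}$, respectively. Together with \eqref{loc1}, this proves \eqref{loc3}.
\end{proof}

Following \cite{ZZ}, we call $\cG=\{t\in[0,T]:\cD(t)\leq1\}$ the set of good times. By \eqref{energy} and \eqref{loc3},
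\begin{equation}\label{good}
|[0,T]\setminus\cG|\leq C,\qquad\text{and}\qquad C^{-1}\leq\theta_j\leq C,\quad|\bu_j|\leq C\quad\text{on }\cG\times\bbR\text{ for all }j.
\end{equation}

We use two representations of $v$. The first one bounds the density from above.

\begin{lemma}\label{lem-rep1}
There are functions $\alpha(t,\xi)$ and $G(t,\xi)$ such that
\begin{equation}\label{rep1}
\nu(\ln v-\alpha)_t=p-G,\qquad|\alpha|\leq C,\qquad|G|\leq C\big(1+\fc^{-1}\|\sqrt\rho\,\bB\|\big).
\end{equation}
\end{lemma}

\begin{proof}
We first remove the friction. Put $\psi(t,x)=\sum_j\lambda_{ij}\int_0^1(1-z)\rho_j(t,x+z)\,dz$. The continuity equations and an integration by parts in $z$ give
\[
D_i\psi=\br_i\cdot\be_1+\sum_j\lambda_{ij}\int_x^{x+1}\rho_j(t,y)\big(u_i(t,x)-u_j(t,y)\big)dy .
\]
By \eqref{loc2}, which holds for every species, $|\psi|\leq C$, and \eqref{lag} becomes
\[
\sigma_\xi=(u-\psi)_t-\tilde f,\qquad|\tilde f|\leq C\big(1+|\bu|+\fc^{-1}|\bu||\bB|\big).
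\]
Fix $\xi$. For $z\in[\xi-1,\xi]$ let $I=[z,z+1]$, $L(t)=\int_Iv$ and
\[
\chi(t,\zeta)=\frac{X(t,\zeta)-X(t,z)}{L(t)}-\mathbf 1_{\{\zeta>\xi\}},\qquad\zeta\in I .
\]
Then $\int_I\chi\sigma_\zeta\,d\zeta=\sigma(t,\xi)-L^{-1}\int_Iv\sigma$, and $\int_Iv\sigma=\nu L'-\int_Ipv$. It follows that
\begin{equation}\label{meanstress}
\sigma(t,\xi)=\frac d{dt}\Big(\nu\ln L+\int_I\chi(u-\psi)\,d\zeta\Big)-\int_I\Big(\frac{pv}L+\chi_t(u-\psi)+\chi\tilde f\Big)d\zeta .
\end{equation}
Here $|\chi|\leq1$ and $|\chi_t|\leq C(|u(t,\zeta)|+|u(t,z)|+|u(t,z+1)|)$. Integrate \eqref{meanstress} over $z\in[\xi-1,\xi]$ and write the result as $\sigma=\nu\alpha_t-G$. The bounds in \eqref{rep1} follow from \eqref{loc1} and $\int|\bu||\bB|\,d\zeta\leq\|\sqrt\rho\,\bu\|\,\|\sqrt\rho\,\bB\|$.
\end{proof}

\begin{lemma}\label{lem-upper}
There is a constant $C_*\geq\max_j\|\rho_{j0}\|_\infty$, independent of $T$, $\fc$ and the species, with the following property. If $\bB\equiv0$, or if $\rho\leq\fc^2$ on $[0,T]\times\bbR$, then $\rho\leq C_*$ on $[0,T]\times\bbR$.
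\end{lemma}

\begin{proof}
In both cases $|G|\leq C$. Thus $Z=ve^{-\alpha}$ satisfies $\nu Z_t=e^{-\alpha}pv-GZ\geq C^{-1}\theta-CZ$, and
\[
v(t,\xi)\geq C^{-1}\Big(e^{-Ct}+\int_0^te^{-C(t-s)}\theta(s,\xi)\,ds\Big).
\]
The first term suffices for $t\leq1$. For $t\geq1$, Jensen's inequality, \eqref{loc3} and \eqref{energy} give
$\int_{t-1}^t\theta\,ds\geq\exp\int_{t-1}^t\ln\theta\,ds\geq C^{-1}$.
\end{proof}

From now on we assume that
\begin{equation}\label{hyp}
\rho_j\leq\hat\rho\quad\text{on }[0,T]\times\bbR\text{ for all }j,
\end{equation}
and we allow $C$ to depend on $\hat\rho$ and $\fc$.

The second representation bounds the density from below. For $\delta\in(0,1)$ and $z\in[0,1]$, set
\[
\epsilon=\delta(1+\delta),\qquad\ell=\ln(1+\delta^{-1}),\qquad k(z)=\frac{\epsilon}{(z+\delta)^2},\qquad K(z)=\int_z^1k .
\]
Direct integration gives
\begin{equation}\label{kernel}
K(0)=1,\qquad K(1)=0,\qquad K^2\leq\epsilon k,\qquad\int_0^1\sqrt k\,dz=\sqrt\epsilon\,\ell .
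\end{equation}
Define the weighted average and the averaged antiderivative by
\[
\langle g\rangle(\xi)=\int_0^1k(z)g(\xi+z)\,dz,\qquad\cT g(\xi)=\int_0^1K(z)g(\xi+z)\,dz .
\]

\begin{lemma}\label{lem-weight}
Let $\beta=\langle\ln v\rangle-\nu^{-1}\cT u$, $H=\cT f-\langle p\rangle$ and $A(s,t)=\exp\big(\nu^{-1}\int_s^tH\big)$. For each $\xi$,
\begin{equation}\label{rep2}
v(t)=e^{\beta(t)-\beta(0)}A(0,t)v(0)+\frac1\nu\int_0^te^{\beta(t)-\beta(s)}A(s,t)(pv)(s)\,ds .
\end{equation}
Moreover, with $C$ independent of $\delta$,
\begin{equation}\label{gain}
\langle\rho\rangle\geq\frac{\epsilon\ell^2}C,\qquad
|\cT f|\leq\frac C\ell\,\langle\rho\rangle\Big(\int_{X(t,\xi)}^{X(t,\xi+1)}f^2dx\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Integration by parts gives $\cT\sigma_\xi=\langle\sigma\rangle-\sigma$. Applying $\cT$ to the second equation of \eqref{lag}, we obtain $\nu(\ln v-\beta)_t=p+H$. This is a linear equation for $ve^{-\beta}$ with source $e^{-\beta}pv$, and its solution is \eqref{rep2}.

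Since $\rho v=1$, the Cauchy--Schwarz inequality and \eqref{kernel} give
\[
\epsilon\ell^2\leq\langle\rho\rangle\int_\xi^{\xi+1}v\,d\zeta\leq C\langle\rho\rangle,\qquad
|\cT f|^2\leq\epsilon\langle\rho\rangle\int_\xi^{\xi+1}f^2v\,d\zeta .
\]
Use the first inequality to eliminate $\epsilon$ from the second, and note that $v\,d\zeta=dx$.
\end{proof}

\begin{lemma}\label{lem-lower}
Under \eqref{hyp}, $\rho\geq C^{-1}$ on $[0,T]\times\bbR$.
\end{lemma}

\begin{proof}
\noindent{\bf Step 1.} Let $t\in\cG$. By \eqref{force}, \eqref{loc2}, \eqref{good} and \eqref{hyp}, we have $|f|\leq C(1+|\bB|)$ and $p\geq C^{-1}\rho$. The integral in \eqref{gain} is therefore bounded, and
\[
H\leq\Big(\frac C\ell-\frac1C\Big)\langle\rho\rangle
\]
with $C$ independent of $\delta$. Fix $\delta$ so small that the bracket is negative. By \eqref{gain}, there is then a constant $H_0>0$ such that $H\leq-H_0$ on $\cG\times\bbR$.

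For arbitrary $t$, we use $0\leq K\leq1$, \eqref{energy}, \eqref{loc2} and \eqref{hyp} to get
\[
H\leq\int_{X(t,\xi)}^{X(t,\xi+1)}\rho|f|\,dx\leq C\Big(1+\sum_j\|\sqrt{\rho_j}\,\bu_j\|\Big)(1+\|\bB\|)\leq C .
\]
Since $|[0,T]\setminus\cG|\leq C$, it follows that $A(s,t)\leq Ce^{-H_0(t-s)/\nu}$ for $0\leq s\leq t\leq T$.

\noindent{\bf Step 2.} With $\delta$ fixed, $|\beta|\leq C$ by \eqref{loc1}. Also $pv\leq C(1+\theta)\leq C(1+\|v\|_\infty\cD)$ by \eqref{hyp} and \eqref{loc3}. Hence \eqref{rep2} gives
\[
\|v(t)\|_\infty\leq C+C\int_0^t\cD(s)\|v(s)\|_\infty\,ds .
\]
Gronwall's inequality and \eqref{energy} complete the proof.
\end{proof}

\subsection{Pointwise estimate of temperature}
From here on, an unindexed unknown inside a norm stands for the collection of all species. Equations without an index hold for each species, and $\sum$ denotes the sum over species. We put $\bar p=R\bar\rho+a\bar\rho^\gamma$.

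The densities are now bounded above and below. Using \eqref{energy}, \eqref{loc3}, $\|\bu_x\|^2\leq C\|\theta\|_\infty\cD$ and $\|\bu\|_\infty^2\leq C\|\bu\|\|\bu_x\|$, we obtain
\begin{equation}\label{first}
\|(\rho-\bar\rho,\bu)\|\leq C,\qquad\|\theta\|_\infty+\|\bu_x\|+\|\bu\|_\infty^2\leq C(1+\cD),\qquad\|\bF\|\leq C(1+\|\bu\|_\infty).
\end{equation}

\begin{lemma}\label{lem-L2}
Under \eqref{hyp},
\[
\sup_{[0,T]}\big(\|\theta-1\|+\|\bu\|_{L^4}+\|\rho_x\|\big)+\big[\|(\bu_x,\theta_x)\|^2\big]\leq C .
\]
\end{lemma}

\begin{proof}
\noindent{\bf Step 1.} The function $e=c_v(\theta-1)+|\bu|^2/2$ satisfies
\[
\rho De=\big(\kappa\theta_x+\nu uu_x+\mu\bw\cdot\bw_x-(p-\bar p)u\big)_x+S,\qquad
S=(a\rho^\gamma-\bar p)u_x+\rho(q\bu\cdot\bE+\bu\cdot\br+h).
\]
Let $Q=\sum\int(u^2u_x^2+|\bw|^2|\bw_x|^2)$. Multiplication by $e$ gives
\[
\frac d{dt}\sum\int\rho e^2+C^{-1}\|\theta_x\|^2\leq CQ+C\|p-\bar p\|^2\|\bu\|_\infty^2+C\|e\|\|S\| .
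\]
Multiplication of $\eqref{nsm}_2$ by $(u^3,|\bw|^2\bw)$ gives
\[
\frac d{dt}\sum\int\rho(u^4+|\bw|^4)+C^{-1}Q\leq C\|p-\bar p\|^2\|\bu\|_\infty^2+C\|\bu\|_\infty\|\bu\|_{L^4}^2\|\bF\| .
\]
Set $Y=1+\sum\int\rho\big(e^2+C_1(u^4+|\bw|^4)\big)$, with $C_1$ so large that $Q$ is absorbed. Then $Y$ is comparable to $1+\|\theta-1\|^2+\|\bu\|_{L^4}^4$. By \eqref{force} and \eqref{first}, we have $\|p-\bar p\|^2+\|h\|^2\leq CY$ and $\|S\|\leq C(1+\cD)Y^{1/2}$. Therefore
\[
Y'+C^{-1}\|\theta_x\|^2\leq C(1+\cD)Y .
\]
Since $(\theta-1)^2\leq C(1+\theta)\phi(\theta)$, \eqref{energy} and \eqref{first} also give $Y\leq C(1+\cD)$, and hence $[Y]\leq C$. Lemma \ref{lem-gronwall} yields $Y\leq C$ and $[\|\theta_x\|^2]\leq C$. Finally,
\[
\frac d{dt}\sum\int\rho|\bu|^2+C^{-1}\|\bu_x\|^2\leq C\|p-\bar p\|^2+C\|\bF\|\leq C(1+\cD),
\]
so that $[\|\bu_x\|^2]\leq C$.

\noindent{\bf Step 2.} In the mass coordinates of any species, \eqref{lag} shows that $W=\nu(\ln v)_\xi-u$ satisfies $W_t=p_\xi-f$. This can be written as
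\[
W_t+\omega W=-\omega u+R\theta_x-f=:g,\qquad\omega=\nu^{-1}(R\rho\theta+a\gamma\rho^\gamma).
\]
By \eqref{good}, $\int_s^t\omega\geq C^{-1}(t-s)-C$ along every particle path. By \eqref{first} and Step 1, $[\|g\|]\leq C$. The $L^2$ norms in $x$ and in $\xi$ are equivalent, so
\[
\|W(t)\|\leq C+C\int_0^te^{-(t-s)/C}\|g(s)\|\,ds\leq C .
\]
This bounds $\|\rho_x\|$.
\end{proof}

\begin{lemma}\label{lem-H1}
Under \eqref{hyp}, the bounds \eqref{bounds} hold on $[0,T]$, and $[\|(\bu_{xx},\theta_{xx})\|^2]\leq C$.
\end{lemma}

\begin{proof}
\noindent{\bf Step 1.} Multiply $\eqref{nsm}_2$ by $-\bu_{xx}/\rho$ to get
\begin{equation}\label{ux}
\frac d{dt}\|\bu_x\|^2+C^{-1}\|\bu_{xx}\|^2\leq C\big(\|\bu_x\|^3+\|p_x\|^2\big)-2\sum\int\bF\cdot\bu_{xx}.
\end{equation}
By Lemma \ref{lem-L2}, $\|\theta\|_\infty^2\leq C(1+\|\theta_x\|)$ and $\|p_x\|^2\leq C(1+\|\theta_x\|^2)$. Also $\|\bF\|^2\leq C(1+\|\bu_x\|)$. Lemma \ref{lem-gronwall} therefore gives $\|\bu_x\|\leq C$ and $[\|\bu_{xx}\|^2]\leq C$. Next, multiply $\eqref{nsm}_3$ by $-\theta_{xx}/(c_v\rho)$:
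\begin{equation}\label{thetax}
\frac d{dt}\|\theta_x\|^2+C^{-1}\|\theta_{xx}\|^2\leq C\big(\|\theta_x\|^2+\|\theta\|_\infty^2\|\bu_x\|^2+\|\bu_x\|^3\|\bu_{xx}\|+\|h\|^2\big).
\end{equation}
The right-hand side has bounded integrals over unit time intervals. Hence $\|\theta_x\|\leq C$ and $[\|\theta_{xx}\|^2]\leq C$ by Lemma \ref{lem-gronwall}. In particular $\theta\leq C$.

\noindent{\bf Step 2.} It remains to bound $\theta$ from below. Given $t\in[0,T]$, there is $t_0\in[\max\{t-1,0\},t]$ such that $t_0=0$ or $\cD(t_0)\leq C$. By \eqref{data} or \eqref{loc3}, all temperatures at time $t_0$ exceed a constant $m_0\in(0,1)$ independent of $t$. Completing the square gives $\nu u_x^2-R\rho\theta u_x\geq-C_2c_v\rho\theta^2$ for a constant $C_2$. Let $m'=-C_2m^2$ with $m(t_0)=m_0$. On the set $\{\theta_i<m\}$,
\[
c_{v,i}\rho_iD_i(m-\theta_i)-\kappa_i(m-\theta_i)_{xx}\leq-\sum_j\tau_{ij}\rho_i\rho_j(\theta_j-\theta_i).
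\]
Multiply by $(m-\theta_i)_+$, integrate, and sum over $i$. The right-hand side contributes
\[
-\frac12\sum_{i,j}\int\tau_{ij}\rho_i\rho_j(\theta_j-\theta_i)\big((m-\theta_i)_+-(m-\theta_j)_+\big)\leq0 .
\]
Thus $\sum\int c_v\rho(m-\theta)_+^2$ remains zero, and $\theta_i(t,\cdot)\geq m(t)\geq(m_0^{-1}+C_2)^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
We abbreviate
\[
\cY=\|(\bu_x,\theta_x)\|^2,\qquad\cZ=\|(\bu_{xx},\theta_{xx})\|^2,\qquad\cN=\|\rho_x\|^2 .
\]

\begin{lemma}\label{lem-decay}
Suppose that \eqref{hyp} holds with one constant $\hat\rho$ on the maximal interval of existence. Then the solution is global and satisfies \eqref{bounds}, \eqref{decay} and
\begin{equation}\label{current}
\int_0^\infty\|\bJ_x\|^2dt\leq C .
\end{equation}
\end{lemma}

\begin{proof}
\noindent{\bf Step 1.} By Lemma \ref{lem-H1}, the quantity in \eqref{data} stays bounded along the solution. Lemma \ref{lem-local} then extends the solution to all $t\geq0$, with \eqref{bounds} and $[\cZ]\leq C$. The bounds \eqref{bounds} imply
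\begin{equation}\label{YD}
\cY+\|\br\|^2+\|h\|^2\leq C\cD\leq C .
\end{equation}
Adding \eqref{ux} and \eqref{thetax}, we now obtain
\begin{equation}\label{Y}
\cY'+C^{-1}\cZ\leq C(\cD+\cN)-2\sum\int\bF\cdot\bu_{xx}.
\end{equation}
Since $\|\bF\|\leq C$, this gives $\cY'\leq C$. As $\cY\in L^1(\bbR_+)$, we conclude that $\cY(t)\to0$.

\noindent{\bf Step 2.} The function $\varrho=\rho_x/\rho$ satisfies $\varrho_t+(u\varrho)_x+u_{xx}=0$. Multiply this by $\nu\varrho$, substitute $\nu u_{xx}=\rho Du+p_x-\rho f$, and use
$\int\rho_xDu=\frac d{dt}\int\rho_xu-\int\rho u_x^2$. (These steps are justified by mollification in $x$.) For
\[
\Gamma=\sum\int\Big(\frac\nu2\varrho^2+\rho_xu\Big)dx
\]
we find
\begin{equation}\label{Gammaid}
\Gamma'+\sum\int(R\rho\theta+a\gamma\rho^\gamma)\varrho^2=\sum\int\Big(\rho u_x^2-R\rho_x\theta_x-\frac\nu2u_x\varrho^2+\rho_xf\Big).
\end{equation}
After summation over the species, the electric force has a good sign:
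\[
\sum\int q\rho_xE_1=\int E_{1,xx}E_1=-\|E_{1,x}\|^2 .
\]
The first components of $\bu\times\bb$ and $\bu\times\bB$ do not involve $u$. Integrating by parts in the term with $\bb$, we bound the rest of $\sum\int\rho_xf$, for any $\varepsilon>0$, by
\[
C\|\rho-\bar\rho\|\|\bw_x\|+C\cN^{1/2}\big(\|\bw\|_\infty+\|\br\|\big)\leq\varepsilon\cN+C_\varepsilon\big(\|\bw_x\|+\cD\big).
\]
Since $\cN\leq C$, the cubic term in \eqref{Gammaid} is at most
$C\|u_x\|_\infty\cN\leq\varepsilon\cN+C_\varepsilon(\cY\cZ)^{1/2}$. Choosing $\varepsilon$ small, we arrive at
\begin{equation}\label{Gamma}
\Gamma'+C^{-1}\cN+\|E_{1,x}\|^2\leq C\big(\cD+(\cD\cZ)^{1/2}+\|\bw_x\|\big).
\end{equation}

\noindent{\bf Step 3.} We have $|\int\rho_xu|\leq\|\rho-\bar\rho\|\|u_x\|\leq C\cY^{1/2}$, and so
\begin{equation}\label{compare}
\Gamma\leq C(\cN+\cY^{1/2}),\qquad\cN\leq C(\Gamma_++\cY^{1/2}).
\end{equation}
By \eqref{YD} and \eqref{Gamma}, it follows that $\Gamma'+C^{-1}\Gamma\leq C\cD^{1/2}(1+\cZ^{1/2})$. The integral of the right-hand side over $[n,n+1]$ is at most $Cd_n$, where $d_n=(\int_n^{n+1}\cD)^{1/2}$ is square summable. Hence
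\[
\sup_{[n,n+1]}\Gamma_+\leq Ce^{-n/C}+C\sum_{l=0}^ne^{-(n-l)/C}d_l ,
\]
and this sequence is square summable too. By \eqref{compare}, $\cN\in L^2(\bbR_+)$ and $\cN(t)\to0$. Moreover,
\[
\|E_{1,x}\|^2=-\int E_1E_{1,xx}\leq C\cN^{1/2}\to0 .
\]
Interpolation with \eqref{bounds} now gives \eqref{decay}. Finally,
$\|\bJ_x\|^2\leq C(\cY+\cN\|\bu\|_\infty^2)\leq C(\cY+\cN^2)$, which proves \eqref{current}.
\end{proof}

Now let the problem be electrostatic. Lemma \ref{lem-upper} gives \eqref{hyp} with $\hat\rho=C_*$, so Lemma \ref{lem-decay} applies, and only \eqref{dissip} is left. Since $\int E_1u_{xx}=-\int E_{1,x}u_x$, inequalities \eqref{YD} and \eqref{Y} give
\[
\cY'+C^{-1}\cZ\leq C\big(\cD+\cN+\|E_{1,x}\|^2\big).
\]
Add a small multiple $\varepsilon$ of this to \eqref{Gamma}, where now $\bw=0$, and apply Young's inequality:
\[
(\Gamma+\varepsilon\cY)'+C^{-1}\big(\cN+\|E_{1,x}\|^2+\cZ\big)\leq C\cD .
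\]
Both $\Gamma$ and $\cY$ are bounded, so integration gives \eqref{dissip}. This proves Theorem \ref{thm1}. \qed

\section{The proof of Theorem \ref{thm2}}

\subsection{Pointwise estimate of density}
The magnetic force can compress a fluid. By Lemma \ref{lem-rep1}, the stress that it produces grows at most like the square root of the maximal density.

\begin{lemma}\label{lem-em-upper}
Let $\fc_0=(2C_*)^{1/2}$, with $C_*$ as in Lemma \ref{lem-upper}. Under (a) or (b), the bound \eqref{hyp} holds with $\hat\rho$ independent of $T$.
\end{lemma}

\begin{proof}
Fix a species. In case (b), $\|\rho(t)\|_\infty$ is continuous in $t$ and is initially at most $C_*\leq\fc^2/2$. As long as it does not exceed $\fc^2$, it is at most $C_*$ by Lemma \ref{lem-upper}. Hence it never exceeds $C_*$.

In case (a), let $m=\sup_{[0,T]\times\bbR}\rho<\infty$ and $Z=ve^{-\alpha}$. By \eqref{rep1} and \eqref{energy},
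\[
\nu(\ln Z)_t\geq a\rho^\gamma-C(1+m^{1/2})\geq C^{-1}Z^{-\gamma}-C(1+m^{1/2}).
\]
Thus $Z$ increases whenever it is below a fixed multiple of $(1+m^{1/2})^{-1/\gamma}$. Consequently
\[
Z(t,\xi)\geq\min\big\{Z(0,\xi),\,C^{-1}(1+m^{1/2})^{-1/\gamma}\big\}.
\]
This gives $m\leq C(1+m^{1/(2\gamma)})$, and so $m\leq C$.
\end{proof}

By Lemmas \ref{lem-em-upper} and \ref{lem-decay}, the solution is global and satisfies \eqref{bounds}, \eqref{decay}, \eqref{current} and \eqref{YD}.

\subsection{Dissipation of the transverse field}
Set $\bE_\perp=(E_2,E_3)$, $\bB_\perp=(B_3,-B_2)$ and $\bJ_\perp=(J_2,J_3)$. Then
\begin{equation}\label{wave}
\partial_t\bE_\perp+\fc\,\partial_x\bB_\perp=-\bJ_\perp,\qquad\partial_t\bB_\perp+\fc\,\partial_x\bE_\perp=0 .
\end{equation}
The damping is weak at both low and high frequencies. We measure it with the Fourier multipliers
\[
\cM_1=\partial_x(1-\partial_x)^{-3},\qquad\cM=\partial_x\cM_1 .
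\]
The symbol of $\cM$ has modulus $k^2(1+k^2)^{-3/2}$. Both $\|\cM g\|$ and $\|\cM_1g\|$ are at most $\min\{\|g\|,\|g_x\|\}$, and $\|\cM g\|\leq\|g\|_{H^{-1}}$. Moreover, $\cM$ is the convolution with the second derivative of $\frac12x^2e^x\mathbf 1_{\{x<0\}}$, which is a bounded, exponentially decaying function. Since $|u(x)-u(y)|\leq|x-y|^{1/2}\|u_x\|$, it follows that
\begin{equation}\label{comm}
\|\cM(ug)-u\,\cM g\|\leq C\|u_x\|\|g\| .
\end{equation}

\begin{lemma}\label{lem-field}
If some $q_i\neq0$, then $\int_0^\infty\|\cM(\bE_\perp,\bB_\perp)\|^2dt<\infty$.
\end{lemma}

\begin{proof}
Take a species with $q\neq0$, and apply $\cM$ to the transverse part of $\eqref{nsm}_2$ divided by $\rho$. This gives
\[
q\cM\bE_\perp=\cM\bw_t+\mathbf R,\qquad
\mathbf R=\cM\Big(u\bw_x-\frac\mu\rho\bw_{xx}+\frac q\fc u\bB_\perp-(q\bu\times\bb+\br)_{2,3}\Big),
\]
where $(\cdot)_{2,3}$ denotes the last two components. By \eqref{bounds}, multiplication by $1/\rho$ is bounded on $H^1$, and hence on $H^{-1}$. Together with \eqref{comm} and \eqref{YD}, this shows that
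\[
\|\mathbf R\|\leq C\cD^{1/2}+C\|u\|_\infty\|\cM\bB_\perp\| .
\]
Let $I_1=q^{-1}\int\cM\bw\cdot\cM\bE_\perp$. By \eqref{wave},
\[
\|\cM\bE_\perp\|^2=I_1'+\frac1q\int\big(\cM\bw\cdot\cM\bJ_\perp-\fc\,\cM\bw_x\cdot\cM\bB_\perp+\mathbf R\cdot\cM\bE_\perp\big).
\]
Since $\|u\|_\infty\to0$, Young's inequality gives, for all large $t$,
\begin{equation}\label{ME}
\tfrac12\|\cM\bE_\perp\|^2\leq I_1'+\tfrac18\|\cM\bB_\perp\|^2+C\big(\cD+\|\bJ_x\|^2\big).
\end{equation}
Next let $I_2=-\fc^{-1}\int\cM\bB_\perp\cdot\cM_1\bE_\perp$. Using both equations of \eqref{wave}, we get
\[
I_2'=\|\cM\bB_\perp\|^2-\|\cM\bE_\perp\|^2+\fc^{-1}\int\cM\bB_\perp\cdot\cM_1\bJ_\perp ,
\]
and therefore
\begin{equation}\label{MB}
\tfrac12\|\cM\bB_\perp\|^2\leq I_2'+\|\cM\bE_\perp\|^2+C\|\bJ_x\|^2 .
\end{equation}
Adding three times \eqref{ME} to \eqref{MB} yields
\[
\tfrac12\|\cM\bE_\perp\|^2+\tfrac18\|\cM\bB_\perp\|^2\leq(3I_1+I_2)'+C\big(\cD+\|\bJ_x\|^2\big).
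\]
The functions $I_1$ and $I_2$ are bounded, so \eqref{energy} and \eqref{current} complete the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Only \eqref{fielddecay} remains, and $E_1$ is already covered by \eqref{decay}. Write $\Phi=(\bE_\perp,\bB_\perp)$. By \eqref{wave}, the derivative $\frac d{dt}\|\cM\Phi\|^2=-2\int\cM\bJ_\perp\cdot\cM\bE_\perp$ is bounded. Lemma \ref{lem-field} then gives
\begin{equation}\label{middle}
\|\cM\Phi(t)\|\to0\qquad\text{as }t\to\infty .
\end{equation}

We next show that no energy escapes to infinite frequency. Let $P_\Lambda$ be the projection onto $|k|\geq\Lambda$. For $|k|\geq1$ we have $|k|^{-1}\leq Ck^2(1+k^2)^{-3/2}$. Hence, for $\Lambda\geq1$,
\[
\frac d{dt}\|P_\Lambda\Phi\|^2=-2\int P_\Lambda\bJ_\perp\cdot\bE_\perp\leq C\|P_\Lambda\bJ_x\|\,\|\cM\bE_\perp\| .
\]
By \eqref{current} and Lemma \ref{lem-field}, the right-hand side is dominated by an integrable function of $t$ that does not depend on $\Lambda$. Dominated convergence shows that
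\begin{equation}\label{tight}
\lim_{\Lambda\to\infty}\ \sup_{t\geq0}\|P_\Lambda\Phi(t)\|=0 .
\end{equation}
The symbol of $\cM$ is bounded away from zero on $\varepsilon\leq|k|\leq\Lambda$. Thus \eqref{middle} and \eqref{tight} imply $\|P_\varepsilon\Phi(t)\|\to0$ for every $\varepsilon>0$. The remaining part satisfies
\[
\|(1-P_\varepsilon)\Phi\|_\infty\leq C\varepsilon^{1/2}\|\Phi\|\leq C\varepsilon^{1/2}.
\]
Letting first $t\to\infty$ and then $\varepsilon\to0$, we obtain \eqref{fielddecay}. \qed

\section{Appendix}
The first result is the uniform Gronwall lemma (see \cite{T}), in the form used above.

\begin{lemma}\label{lem-gronwall}
Let $y,d,g_1,g_2\geq0$ on $[0,T]$, with $y$ absolutely continuous and $y'+d\leq g_1y+g_2$. If $y(0)+[y]+[g_1]+[g_2]\leq L$, then $\sup y+[d]$ is bounded by a constant depending only on $L$.
\end{lemma}

\begin{proof}
For each $t$ there is $s\in[\max\{t-1,0\},t]$ with $y(s)\leq L$. Gronwall's inequality on $[s,t]$ gives $y(t)\leq2Le^L$. Integrating the differential inequality over a unit interval then bounds $[d]$.
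\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-local}]
We use the standard iteration. Let $\bV=(\bu_i,\theta_i-1)_{i\leq N}$, and write $\eqref{nsm}_{2,3}$ as
\begin{equation}\label{lin}
\bV_t-\mathcal A\bV_{xx}=\mathcal F .
\end{equation}
Here $\mathcal A$ is diagonal, its entries are positive multiples of the $1/\rho_i$, and $\mathcal F$ collects the other terms. For $T\leq1$, let $\mathcal X$ be the set of $\bV$ that take the given initial value and satisfy
\[
\sup_{[0,T]}\|\bV\|_1^2+\int_0^T\big(\|\bV\|_2^2+\|\bV_t\|^2\big)dt\leq L^2 .
\]
This set is complete for the norm $|\bV|_T^2=\sup_{[0,T]}\|\bV\|^2+\int_0^T\|\bV_x\|^2dt$.

Given $\bV\in\mathcal X$, solve the linear equations $\eqref{nsm}_1$ and then $\eqref{nsm}_4$. The constraints $\eqref{nsm}_5$ are preserved. We have $\int_0^T\|u\|_2\,dt\leq LT^{1/2}$. So, for $T$ small in terms of $L$, the quantities $\|\rho-\bar\rho\|_1$, $\|1/\rho\|_\infty$ and $\|(\bE,\bB)\|$ are bounded independently of $L$. Form $\mathcal A$ and $\mathcal F$ from these functions, and let $\tilde\bV$ solve the linear problem \eqref{lin}. Since $\|\mathcal F\|\leq C(L)(1+\|\bV_{xx}\|^{1/2})$, multiplication by $\tilde\bV-\tilde\bV_{xx}$ gives
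\[
\sup_{[0,T]}\|\tilde\bV\|_1^2+\int_0^T\big(\|\tilde\bV\|_2^2+\|\tilde\bV_t\|^2\big)dt\leq C+C(L)T^{1/2}.
\]
Thus $\bV\mapsto\tilde\bV$ maps $\mathcal X$ into itself if $L$ is large and $T$ is small.

Let $\Delta$ denote the difference between the quantities built from two elements of $\mathcal X$. The $L^2$ estimates for $\eqref{nsm}_1$ and $\eqref{nsm}_4$ give
\[
\sup_{[0,T]}\|\Delta(\rho,\bE,\bB)\|\leq C(L)T^{1/2}|\Delta\bV|_T .
\]
Multiply the difference of the equations \eqref{lin} by $\Delta\tilde\bV$. Integrate by parts in the principal term and in the terms where a difference of functions of $\rho$ is differentiated. This gives
\begin{align*}
\frac d{dt}\|\Delta\tilde\bV\|^2+C^{-1}\|\Delta\tilde\bV_x\|^2
&\leq C(L)\big(1+\|\tilde\bV_{xx}\|\big)\|\Delta(\rho,\bE,\bB)\|\,\|\Delta\tilde\bV\|_1\\
&\quad+C(L)\big(\|\Delta\bV\|_1+\|\Delta\tilde\bV\|_1\big)\big(\|\Delta\tilde\bV\|+\|\Delta\tilde\bV\|_\infty\big).
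\end{align*}
Since $\int_0^T(\|g\|^2+\|g\|_\infty^2)\,dt\leq CT^{1/2}|g|_T^2$, the map is a contraction for small $T$. Its fixed point has positive temperatures, because $\|\theta-\theta_0\|_\infty\leq C(L)T^{1/4}$. The same difference estimate proves uniqueness. The iteration preserves the electrostatic class, which gives the last assertion.
\end{proof}

\end{document}
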